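\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\hM}{{\widehat M}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Fibrations of unimodular Poisson manifolds]{Fibrations of unimodular corank one Poisson manifolds and the arithmetic of their periods}
\author{Claude}
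\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact unimodular Poisson manifold of corank one has a period group $\Gamma\subset\RR$, which is cyclic exactly when there is a compact leaf. We determine the groups $\Gamma$ for which every such Poisson structure is a limit of Poisson structures whose leaves are the fibers of a fibration over the circle. We assume neither a compact leaf nor a closed extension of the leafwise symplectic form. The answer is a transcendence condition which almost every $\Gamma$ satisfies. For $\theta$ irrational, $\ZZ+\ZZ\theta$ satisfies it if and only if $\theta$ is neither algebraic nor a quotient of logarithms of algebraic numbers.
\end{abstract}
\maketitle

\section{Introduction}

Guillemin, Miranda and Pires \cite{GMP} attach two invariants to the symplectic foliation $\cF$ of a corank one Poisson manifold $(M,\Pi)$. The first, $c_\cF$, vanishes when $\cF$ is defined by a closed one-form $\alpha$, or equivalently when $\Pi$ is unimodular. The second, $\sigma_\cF$, vanishes when the leafwise symplectic form extends to a closed two-form. They prove that if $M$ is compact, both invariants vanish and some leaf is compact, then $\cF$ is a fibration over $\SSS^1$ and $M$ is a symplectic mapping torus. Here we keep only compactness and unimodularity, and ask whether $\Pi$ is a limit of Poisson structures whose leaves fiber $M$ over $\SSS^1$.

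In Section \ref{sec:periods} we introduce the group $\Gamma$ of periods of $\alpha$. If $a=(a_1,\dots,a_r)$ is a basis of $\Gamma$, we call $\Gamma$ \emph{admissible} when two conditions hold: $a$ is a limit of rational vectors satisfying all of its homogeneous algebraic relations over $\QQ$, and for every complex $s\neq0$ at least $r-1$ of the numbers $e^{sa_i}$ are algebraically independent. The case of a compact leaf is $r=1$, and it is always admissible. For every $r$, almost every $a$ is admissible.

In Section \ref{sec:good} we prove that if $\Gamma$ is admissible, then $\Pi$ is a $C^\infty$ limit of fibered Poisson structures. In particular $M$ fibers over $\SSS^1$ with symplectic fibers.

In Section \ref{sec:bad} we prove the converse. For every non-admissible $\Gamma$, in every odd dimension $\geq7$, we construct a Poisson structure with period group $\Gamma$ which is not even a $C^0$ limit of fibered ones. We also give a unimodular example of dimension five which has no fibration over $\SSS^1$ with a symplectic fiber.

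The resulting equivalence, Theorem \ref{main}, is our main result. Besides \cite{GMP}, the closest earlier work is that of Tischler \cite{Ti}, who approximates a nonvanishing closed one-form by fibrations, and of Li \cite{Li}, who uses this to show that compact cosymplectic manifolds are diffeomorphic to symplectic mapping tori; see \cite[Section 5]{MN} for a recent account. Li's argument needs $\sigma_\cF=0$. A closed two-form stays closed on the leaves of any perturbed foliation, but a leafwise closed one does not, and the problem is to correct it. Structures with nonzero symplectic variation occur on the degeneracy loci studied by Bischoff and Witte \cite{BW}. The general deformation theory of symplectic foliations is developed by Geudens, Tortorella and Zambon \cite{GTZ}. We know of no earlier approximation theorem in dimension $\geq5$ without the hypothesis $\sigma_\cF=0$.

Our proof of sufficiency rests on Schwartz's theorem on mean-periodic functions \cite{Sch}. The proof of necessity uses theorems of Bombieri, Masser and Zannier \cite{BMZ} and of Laurent \cite{La} on subvarieties of algebraic tori, and Gompf's theorem on fundamental groups of symplectic manifolds \cite{Go}.

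\section{Introducing the period group}\label{sec:periods}

\subsection{The defining forms and their periods}

Throughout, $M^{2n+1}$ is compact, connected, oriented and without boundary, and $\Pi$ is a unimodular regular Poisson structure of corank one. By \cite{GMP}, $\Pi$ is described by a one-form $\alpha$ and a two-form $\omega$ with
\begin{equation}\label{pair}
d\alpha=0,\qquad \alpha\wedge d\omega=0,\qquad \alpha\wedge\omega^n\text{ nowhere zero}.
\end{equation}
The leaves are tangent to $\ker\alpha$, and $\omega$ restricts to their symplectic forms. Conversely, every pair satisfying (\ref{pair}) defines such a Poisson structure, which depends continuously on the pair in the $C^\infty$ topology.

\begin{definition}
The \textbf{period group} of $\Pi$ is the image $\Gamma$ of $[\alpha]:\pi_1(M)\to\RR$. A Poisson structure is \textbf{fibered} if its symplectic leaves are the fibers of a fibration $M\to\SSS^1$.
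\end{definition}

The group $\Gamma$ is finitely generated and nonzero. Fix a basis $a=(a_1,\dots,a_r)$ with all $a_i>0$, and write $\alpha=\sum a_i\alpha_i$, where the $\alpha_i$ are closed and have integer periods. These periods define a connected covering $\hM\to M$ with group $\ZZ^r$. Choose primitives $\mu_i$ of the $\alpha_i$ on $\hM$, and for $b\in\RR^r$ put
$$\alpha_b=\sum b_i\alpha_i,\qquad f_b=\sum b_i\mu_i,\qquad f=f_a .$$
Then $f_b(\gamma x)=f_b(x)+b\cdot\gamma$ for $\gamma\in\ZZ^r$.

Let $v$ be a vector field on $M$ with $\alpha(v)=1$, and let $\Phi_t$ be its flow, on $M$ or on $\hM$. Since $f\circ\Phi_t=f+t$, the map
\begin{equation}\label{retraction}
R_t(x)=\Phi_{t-f(x)}(x)
\end{equation}
is a deformation retraction of $\hM$ onto the leaf $f^{-1}(t)$. It satisfies $R_{t+a\cdot\gamma}\circ\gamma=\gamma\circ R_t$. The flow argument of \cite{GMP} then takes the following form.

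\begin{proposition}\label{suspension}
Let $L=f^{-1}(0)$. There are an action of $\ZZ^r$ on $L$ and a smooth family of symplectic forms $\omega_t$ on $L$, with $\gamma^*\omega_{t+a\cdot\gamma}=\omega_t$, such that $(M,\Pi)$ is the quotient of $L\times\RR$, with leaves $(L\times\{t\},\omega_t)$, by $(x,t)\sim(\gamma\cdot x,t+a\cdot\gamma)$. If $\sigma_\cF=0$, the family can be taken constant.
\end{proposition}

\begin{proof}
Identify $L\times\RR$ with $\hM$ by $(x,t)\mapsto\Phi_t(x)$, and set $\gamma\cdot x=R_0(\gamma x)$ and $\omega_t=\Phi_t^*\omega|_L$. If $\sigma_\cF=0$, take $\omega$ closed and $v$ in its kernel, so that $\Phi_t$ preserves $\omega$.
\end{proof}

If $r=1$ then $\Pi$ is fibered, and the last sentence of the proposition is the theorem of \cite{GMP}. If $r\geq2$, all leaves are dense and $\alpha$ is unique up to a constant factor. In both cases $\Pi$ determines $\Gamma$ up to scale.

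\subsection{Admissible period groups}

Let $V(a)\subset\RR^r$ be the set of common real zeros of all homogeneous polynomials with rational coefficients which vanish at $a$.

\begin{definition}
The group $\Gamma$ is \textbf{admissible} if
\begin{enumerate}
\item[(A)] $a$ lies in the closure of $V(a)\cap\QQ^r$, and
\item[(B)] for every $s\in\CC\setminus\{0\}$, the field $\QQ(e^{sa_1},\dots,e^{sa_r})$ has transcendence degree at least $r-1$ over $\QQ$.
\end{enumerate}
\end{definition}

Neither condition depends on the basis or on the scale.

\begin{proposition}\label{generic}
\begin{enumerate}
\item Cyclic groups are admissible.
\item For $\theta$ irrational, $\ZZ+\ZZ\theta$ is admissible if and only if $\theta$ is neither algebraic nor a quotient of two complex logarithms of algebraic numbers.
\item Lebesgue almost every $a\in\RR^r$ is a basis of an admissible group.
\end{enumerate}
\end{proposition}

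\begin{proof}
Part (1) is immediate. In (2), $V(1,\theta)$ is $\RR^2$ if $\theta$ is transcendental, and a finite union of irrational lines otherwise. Condition (B) says that $e^s$ and $e^{s\theta}$ are never both algebraic.

For (3), almost every $a$ has algebraically independent coordinates, and then $V(a)=\RR^r$. If (B) fails, then $a=w/s$, where $(e^{w_1},\dots,e^{w_r})$ lies on one of the countably many varieties over $\QQ$ of dimension $\leq r-2$. The pairs $(w,s)$ form an analytic set of dimension $\leq r-1$. Its image under $(w,s)\mapsto w/s$ is therefore covered by countably many complex submanifolds of $\CC^r$ of positive codimension. Each of these meets $\RR^r$ in a null set, because a nonzero holomorphic function restricts to a nonzero real analytic one.
\end{proof}

Thus $\theta=\sqrt2$ and $\theta=\log3/\log2$ give non-admissible groups. Every Liouville number gives an admissible one, by the lower bound for linear forms in logarithms \cite[Theorem 3.1]{Ba}.

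\subsection{The defining two-form and a system of difference equations}

Let $\Lambda=\ZZ[x_1^{\pm1},\dots,x_r^{\pm1}]$. For $p=\sum p_\gamma x^\gamma\in\Lambda$ and $b\in\RR^r$ write
$$\big(p(T_b)u\big)(t)=\sum p_\gamma\, u(t+b\cdot\gamma),\qquad p(e^{sb})=\sum p_\gamma e^{s\,b\cdot\gamma},$$
and, if $b\in\ZZ^r$, $p(y^b)=\sum p_\gamma y^{b\cdot\gamma}\in\ZZ[y^{\pm1}]$. We use the same notation for matrices over $\Lambda$.

\begin{proposition}\label{cech}
There are a matrix $\delta$ over $\Lambda$, with $N$ columns say, and a continuous map $(b,u)\mapsto w_b(u)$ from $\RR^r\times C^\infty(\RR,\RR^N)$ to $\Omega^2(M)$, such that:
\begin{enumerate}
\item if $\delta(T_b)u=0$, then $\alpha_b\wedge dw_b(u)=0$;
\item there are a solution $u$ of $\delta(T_a)u=0$ and a one-form $\eta$ such that $\omega$ and $w_a(u)+d\eta$ agree on the leaves of $\cF$.
\end{enumerate}
\end{proposition}

\begin{proof}
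We follow Weil's proof of the de Rham theorem \cite{We}, with a parameter. Lift a finite good cover of $M$ and a subordinate partition of unity to a good cover $(U_i)$ of $\hM$ and a partition of unity $(\rho_i)$. The group $\ZZ^r$ acts freely, with finitely many orbits, on the ordered tuples of indices of a given length whose open sets intersect.

Consider \v Cech cochains $c_{ijk}\in C^\infty(\RR)$ such that
$$c_{\gamma i,\gamma j,\gamma k}(t+b\cdot\gamma)=c_{ijk}(t).$$
Such a cochain is freely determined by its values $u\in C^\infty(\RR,\RR^N)$ on representatives of the orbits. The cocycle condition has the form $\delta(T_b)u=0$, with $\delta$ independent of $b$. The locally finite sum
$$w_b(u)=-\sum_{i,j,k}c_{ijk}(f_b)\,\rho_i\,d\rho_j\wedge d\rho_k$$
is invariant under $\ZZ^r$, so it descends to $M$. It is continuous in $(b,u)$.

Modulo $\alpha_b$, its differential is $-\sum c_{ijk}(f_b)\,d\rho_i\wedge d\rho_j\wedge d\rho_k$. If $c$ is a cocycle, then on $U_l$ we may substitute $c_{ijk}=c_{ljk}-c_{lik}+c_{lij}$. Each of the three resulting sums vanishes because $\sum d\rho_i=0$. This proves (1).

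For (2), let $\Omega^t=R_t^*\omega$. This two-form on $\hM$ is closed, agrees with $\omega$ on the leaf $f^{-1}(t)$, and satisfies $\gamma^*\Omega^{t+a\cdot\gamma}=\Omega^t$. Apply the Poincar\'e lemma on representatives of the orbits and extend by this equivariance. We obtain one-forms $\beta_i^t$ and functions $g_{ij}^t$, smooth in $t$, with
$$d\beta_i^t=\Omega^t\ \text{ on }U_i,\qquad dg_{ij}^t=\beta^t_j-\beta^t_i\ \text{ on }U_i\cap U_j .$$
The constants $c_{ijk}(t)=g^t_{jk}-g^t_{ik}+g^t_{ij}$ form a cocycle as above, with $b=a$. The form $H^t=\sum\rho_k\beta_k^t+\sum\rho_jg^t_{jk}\,d\rho_k$ satisfies
$$dH^t=\Omega^t+\sum g^t_{jk}\,d\rho_j\wedge d\rho_k=\Omega^t+\sum c_{ijk}(t)\,\rho_i\,d\rho_j\wedge d\rho_k .$$
The one-form $\eta_x=(H^{f(x)})_x$ descends to $M$. Restricting the last identity to $f^{-1}(t)$ gives (2).
\end{proof}

\section{The case with admissible periods}\label{sec:good}

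By Proposition \ref{cech}, it suffices to make solutions of $\delta(T_a)u=0$ persist when the delays $a$ are perturbed. The system is in general overdetermined. We treat a dense set of its solutions.

\subsection{Admissible periods: an analytic result}

\begin{definition}
An \textbf{elementary solution} at $s_0\in\CC$ is a function
$$u(t)=\Res_{s=s_0}e^{st}U(s),$$
where $U$ is a $\CC^N$-valued polynomial in $(s-s_0)^{-1}$ and $\delta(e^{sa})U(s)$ is holomorphic at $s_0$.
\end{definition}

Such a function solves $\delta(T_a)u=0$. Schwartz's theorem \cite{Sch} implies that \emph{every nonzero closed translation invariant subspace of $C^\infty(\RR,\CC)$ contains an exponential $e^{s_0t}$}. We deduce the version for systems that we need.

\begin{lemma}\label{synthesis}
The elementary solutions span a dense subspace of the solutions of $\delta(T_a)u=0$ in $C^\infty(\RR,\CC^N)$.
\end{lemma}

\begin{proof}
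Let $\cE$ be the convolution algebra of compactly supported distributions on $\RR$. Identify $\varphi\in\cE$ with the entire function $\varphi(s)=\langle\varphi,e^{st}\rangle$, and let it act on smooth functions by $(\varphi u)(t)=\langle\varphi,u(t+\cdot)\rangle$. The dual of $C^\infty(\RR,\CC^N)$ is the module $\cE^N$ of row vectors. Let $S\subset\cE^N$ be the submodule generated by the rows of $\delta(e^{sa})$. Suppose $\varphi\in\cE^N$ annihilates all elementary solutions. By the Hahn--Banach theorem it suffices to show that $\varphi u=0$ for every solution $u$.

Fix $s_0$. The ring $\cE$ contains the polynomials, and by the Paley--Wiener--Schwartz theorem an element vanishing at $s_0$ is divisible in $\cE$ by $s-s_0$. Hence $\cE/(s-s_0)^K=\CC[s]/(s-s_0)^K$, and the localization of $\cE$ at $(s-s_0)$ is a discrete valuation ring. The pairing
$$\langle\varphi,\Res_{s_0} e^{st}U\rangle=\Res_{s_0}\varphi(s)U(s)$$
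between $\cE^N/(s-s_0)^K\cE^N$ and principal parts $U$ of order $\leq K$ is perfect. The annihilator of the image of $S$ consists of those $U$ which define elementary solutions. Therefore $\varphi\in S+(s-s_0)^K\cE^N$ for all $K$. By Krull's intersection theorem $\varphi$ lies in the localization of $S$. That is, $\psi\varphi\in S$ for some $\psi\in\cE$ with $\psi(s_0)\neq0$.

If $u$ is a solution, $\psi$ therefore kills the scalar function $\varphi u$, and hence the closed translation invariant subspace that it generates. This subspace does not contain $e^{s_0t}$. Since $s_0$ was arbitrary, Schwartz's theorem gives $\varphi u=0$.
\end{proof}

\begin{lemma}\label{deform}
Assume (B). For every elementary solution $u$ there is a continuous family $u_b\in C^\infty(\RR,\CC^N)$, defined for $b\in V(a)$ near $a$, with $u_a=u$ and $\delta(T_b)u_b=0$.
\end{lemma}

\begin{proof}
Let $u$ be given by $s_0$ and $U$. We may assume $\delta\neq0$. Let $m$ be the rank of $\delta$ over the fraction field of $\Lambda$. Write the $m\times m$ minors as $\Delta q_j$, where the $q_j$ have no common factor in the factorial ring $\Lambda\otimes\QQ$. Since the $a_i$ are independent over $\QQ$, a nonzero $p\in\Lambda\otimes\QQ$ gives a nonzero function $p(e^{sa})$.

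We claim that, after renumbering, $q_1\neq 0$ and all the quotients $q_j(e^{sb})/q_1(e^{sb})$ are holomorphic in $s$ on a fixed neighborhood of $s_0$, for all $b\in V(a)$ near $a$.

Suppose $s_0\neq0$. By (B), the prime ideal of $\Lambda\otimes\QQ$ formed by the $p$ with $p(e^{s_0a})=0$ has height at most one, so it is principal. It cannot contain all the $q_j$. We may thus assume $q_1(e^{s_0a})\neq0$, and the claim follows.

Suppose $s_0=0$. Expand $q_j(e^{sb})=\sum_kF_{jk}(b)s^k$, where $F_{jk}$ is homogeneous of degree $k$ with rational coefficients. Let $d$ be least such that some $F_{jd}(a)$ is nonzero, say for $j=1$. For $b\in V(a)$ we have $F_{jk}(b)=0$ whenever $k<d$. So all the functions $s^{-d}q_j(e^{sb})$ are entire, and the first has no zeros for $(s,b)$ near $(0,a)$. The claim follows again.

Now reorder rows and columns so that
$$\delta=\begin{pmatrix}P&Q\\P'&Q'\end{pmatrix},\qquad \det P=\Delta q_1 .$$
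As $\delta$ has rank $m$, we have $(P'\ \,Q')=R\,(P\ \,Q)$ with $R=P'P^{-1}$. By Cramer's rule the entries of $R$ have the form $\pm q_j/q_1$. Choose a small closed disc $D$ centered at $s_0$ such that, for $b\in V(a)$ near $a$, the matrix $R(e^{sb})$ is holomorphic on $D$ and $P(e^{sb})$ is invertible on $\partial D$.

Split $U=(U',U'')$ accordingly. The function $G=P(e^{sa})U'+Q(e^{sa})U''$ is holomorphic on $D$. Put
$$U_b=\Big(P(e^{sb})^{-1}\big(G-Q(e^{sb})U''\big),\;U''\Big),\qquad u_b(t)=\frac1{2\pi i}\oint_{\partial D}e^{st}U_b(s)\,ds .$$
This family is continuous and $u_a=u$. Moreover $\delta(e^{sb})U_b=(G,R(e^{sb})G)$ is holomorphic on $D$, so $\delta(T_b)u_b=0$ by Cauchy's theorem.
\end{proof}

\subsection{Admissible periods: a Poisson result}

\begin{theorem}\label{sufficient}
A compact unimodular corank one Poisson manifold $(M,\Pi)$ with admissible period group is a $C^\infty$ limit of fibered Poisson structures on $M$.
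\end{theorem}

\begin{proof}
By Proposition \ref{cech} we may take $\omega=w_a(u)+d\eta$ with $\delta(T_a)u=0$. By Lemma \ref{synthesis} there is a finite sum $u'$ of elementary solutions whose real part is as close to $u$ as we like. Lemma \ref{deform} extends $u'$ to a family $u'_b$. For $b\in V(a)$ near $a$, the pair
$$\alpha_b,\qquad \omega_b=w_b(\operatorname{Re}u_b')+d\eta$$
is close to $(\alpha,\omega)$, so $\alpha_b\wedge\omega_b^n$ is nowhere zero. Also $\alpha_b\wedge d\omega_b=0$ by Proposition \ref{cech}. The pair therefore defines a Poisson structure close to $\Pi$. By (A) we can take $b$ rational. The period group of $\alpha_b$ is then cyclic, so this structure is fibered.
\end{proof}

Applying Proposition \ref{suspension} to a fibered approximation, and using Proposition \ref{generic}, we obtain:

\begin{corollary}
If the period group is admissible, then $M$ is the mapping torus of a diffeomorphism $\phi$ of a compact symplectic manifold $(F,\omega_F)$ such that $\phi^*\omega_F$ is joined to $\omega_F$ by a path of symplectic forms. For a given $M$, the hypothesis holds whenever $[\alpha]$ lies outside a null subset of $H^1(M,\RR)$.
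\end{corollary}

\begin{remark}
Without $\sigma_\cF=0$ one cannot ask the fibers of the approximations to be symplectomorphic. This is already seen on $\SSS^2\times\SSS^1$ with spheres of varying area.
\end{remark}

\section{The case with non-admissible periods}\label{sec:bad}

In this section $\Gamma\subset\RR$ is any finitely generated non-admissible group, with a basis $a$ of positive numbers; necessarily $r\geq2$. We construct a Poisson manifold with a torus of nonzero symplectic area in one of its leaves. In any nearby fibration this torus can be pushed into a fiber, where it is homologically trivial. This rules out approximation.

\subsection{Non-admissible periods: an arithmetic result}

We use the following two theorems. The first is a case of \cite[Theorem 4.1]{BMZ}, which refines an earlier theorem of Bombieri and Zannier; see also \cite[Section 2]{ASZ}.

\begin{theorem}[Bombieri--Masser--Zannier]\label{bmz}
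For coprime $p_1,p_2\in\QQ[x_1,\dots,x_r]$ there is a constant $B$ with the following property. If $b\in\ZZ^r$, and $p_1(y^b)$ and $p_2(y^b)$ have a common zero in $\CC^*$ which is not a root of unity, then $b\cdot\gamma=0$ for some $\gamma\in\ZZ^r$ with $0<\max|\gamma_i|\leq B$.
\end{theorem}

\begin{theorem}[Laurent \cite{La}]\label{laurent}
The torsion points of an algebraic subset $Z\subset(\CC^*)^r$ lie on finitely many torsion cosets (translates of subtori by torsion points) contained in $Z$.
\end{theorem}

\begin{lemma}\label{arith}
After permuting the $a_i$, there are a ring $A=\CC[s]/(s-s_0)^K$, elements $p_1,\dots,p_l,g,h\in\Lambda$, a vector $\lambda\in\ZZ^r$ with $a\cdot\lambda>0$, and an open cone $\cC\subset\RR^r\setminus\{0\}$ containing $a$, with the following properties. Here $\chi:\Lambda\to A$ is the homomorphism $p\mapsto p(e^{sa})$.
\begin{enumerate}
\item $\chi(p_1)=\dots=\chi(p_l)=\chi(h)=0$.
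\item For $b\in\cC\cap\ZZ^r$, the element $g(y^b)$ lies in the ideal of $\CC[y^{\pm1}]$ generated by the $p_j(y^b)$.
\item $h=1\pm x^\lambda+\sum_{0<a\cdot\gamma<a\cdot\lambda}h_\gamma x^\gamma$.
\item $\chi\big((x^\lambda-1)^2(x_1-1)g\big)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (2) for primitive $b$, since we can substitute a power of $y$ for $y$.

\emph{Suppose (A) fails.} The set $V(a)$ is cut out by finitely many homogeneous rational polynomials. Summing suitable even powers of them, we get one homogeneous rational polynomial $F$, of degree $d\geq1$, which vanishes at $a$ and has no rational zero in an open cone $\cC\ni a$. Take $s_0=0$ and $K=d+4$, and let $\log_K$ be the Taylor polynomial of $\log$ at $1$ of degree $K$. Put
$$p_i=(x_i-1)^K\quad(i\leq r),\qquad g=(x_1-1)^d,\qquad h=(1-x_1)^K .$$
Let $p_{r+1}\in\Lambda$ be a nonzero constant multiple of $F(\log_Kx_1,\dots,\log_Kx_r)$.

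Property (1) holds because $F(sa)=0$, and (3) holds with $x^\lambda=x_1^K$. The element in (4) vanishes at $s=0$ to order exactly $d+3<K$. For primitive $b\in\cC$, the first $r$ elements $p_i(y^b)$ generate the ideal $((y-1)^K)$. Since $F(b)\neq0$, the element $p_{r+1}(y^b)$ vanishes at $y=1$ to order exactly $d$. Together they generate $((y-1)^d)$, which contains $g(y^b)$.

\emph{Suppose (B) fails} at $s_0\neq0$. Take $K=1$, so that $A=\CC$ and $\chi$ is evaluation at $z=(e^{s_0a_1},\dots,e^{s_0a_r})$. The group $\{\gamma:z^\gamma=1\}$ embeds in $2\pi i\ZZ$ by $\gamma\mapsto s_0\,a\cdot\gamma$, so it has rank at most one. In particular we may assume $z_1\neq1$.

The ideal of $z$ in $\QQ[x_1,\dots,x_r]$ has height at least two, so it contains coprime integer polynomials $p_1,p_2$. Their common zero set $Z\subset(\CC^*)^r$ has codimension at least two. Let $Z_1,\dots,Z_k$ be the cosets given by Theorem \ref{laurent}. The $\gamma$ such that $x^\gamma=1$ on $Z_i$ form a group of rank at least two, so one of them, $\gamma_i$, has $z^{\gamma_i}\neq1$. Let $m$ be the number of terms of $p_1$, and put
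$$g=\prod_{i=1}^k(x^{\gamma_i}-1)^m .$$
Then $g(z)\neq0$.

Choose $\cC\ni a$ disjoint from the finitely many rational hyperplanes of Theorem \ref{bmz}, and from those on which two exponents of $p_1(y^b)$ coincide. Let $b\in\cC\cap\ZZ^r$, and let $\xi\in\CC^*$ be a common zero of $p_1(y^b)$ and $p_2(y^b)$. Then $\xi$ is a root of unity. So $(\xi^{b_1},\dots,\xi^{b_r})$ lies on some $Z_i$, and $g(y^b)$ vanishes at $\xi$ to order at least $m$. On the other hand $p_1(y^b)$ has exactly $m$ terms, so by the Vandermonde determinant it vanishes at $\xi$ to order less than $m$. Hence the greatest common divisor of $p_1(y^b)$ and $p_2(y^b)$ divides $g(y^b)$, which is (2).

We find $h$ by the pigeonhole principle. Let $t_1,\dots,t_d$, with $d\leq r-2$, be a transcendence basis of $\QQ(z)$. In a basis of $\QQ(z)$ over $\QQ(t)$, the multiplications by the $z_i$ are matrices with a common denominator $D\in\ZZ[t]$. For $\gamma\in\{0,\dots,N-1\}^r$, the matrix of $D^{rN}z^\gamma$ has entries in $\ZZ[t]$, of degree $O(N)$ and with coefficients bounded by $e^{O(N)}$. The $2^{N^r}$ sums over subsets of these matrices therefore take at most $e^{O(N^{d+1})}$ values. For large $N$ two of them coincide. Thus a nonzero polynomial with coefficients in $\{0,\pm1\}$ vanishes at $z$.

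This polynomial has at least two terms, and the numbers $a\cdot\gamma$ are distinct. Multiplying by a signed monomial gives it the form (3). If $z^\lambda=1$, multiply it by $1-x_1$; this preserves the form (3) and replaces $z^\lambda$ by $z_1\neq1$. Now (4) holds.
\end{proof}

\subsection{Non-admissible periods: a cosymplectic three-manifold}

Fix the data of Lemma \ref{arith}, and put $\ell=a\cdot\lambda$ and $\nu=\chi(x^\lambda)=e^{s\ell}\in A$.

Given a closed real one-form $\beta$ on a connected manifold, let $d_\beta=d+s\beta\wedge{}$ act on $A$-valued forms. On the universal cover let $\beta=dF$, with $F$ zero at the base point. If $d_\beta\theta=0$, then $e^{sF}\theta$ is closed. When $\theta$ is a one-form and $c$ is a based loop, let $\per_\theta(c)$ be the integral of $e^{sF}\theta$ over the lift of $c$. Then
\begin{equation}\label{cocycle}
\per_\theta(cc')=\per_\theta(c)+e^{s\beta(c)}\per_\theta(c'),
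\end{equation}
where $\beta(c)=\int_c\beta$. By de Rham's theorem with local coefficients, every map $\pi_1\to A$ satisfying (\ref{cocycle}) arises in this way.

\begin{lemma}\label{three}
There is a closed connected three-manifold $Y$ with closed forms $\alpha_Y,\omega_Y$ of degrees one and two, an $A$-valued one-form $\theta_Y$, and a commutator $c_Y\in\pi_1(Y)$, such that $\alpha_Y\wedge\omega_Y$ is nowhere zero, the periods of $\alpha_Y$ lie in $\Gamma$, and
$$d_{\alpha_Y}\theta_Y=0,\qquad \per_{\theta_Y}(c_Y)=-(\nu-1)^2 .$$
\end{lemma}

\begin{proof}
We take the mapping torus of a product of two multitwists, as in Thurston's construction \cite{Th}.

\emph{The surface.} Write $\bar p(x)=p(x^{-1})$. By Lemma \ref{arith}(3),
$$\pm h\bar h=x^\lambda+x^{-\lambda}-2+w,$$
where $w=\bar w$ involves only exponents with $|a\cdot\gamma|<\ell$. Hence
$$w=\sum_{j=0}^mk_jq_j\bar q_j,\qquad q_0=1,\qquad q_j=1+x^{\gamma_j}\quad(j\geq1),$$
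for some integers $k_j$ and vectors $\gamma_j$ with $0<a\cdot\gamma_j<\ell$. Since $\chi(h)=0$,
\begin{equation}\label{trace}
\nu+\nu^{-1}=2-\chi(w).
\end{equation}

Plumb oriented annuli with cores $E,C_0,\dots,C_m$ in such a way that the $C_j$ are disjoint, $C_0$ crosses $E$ once, each other $C_j$ crosses $E$ twice, and all crossings are positive. Call the result $S$, and let $\Sigma$ be its double. Give $\Sigma$ an area form which is standard on each annulus.

On the annulus of $C_j$, for $j\geq1$, choose a function $f_j$ with values in $[0,a\cdot\gamma_j]$, equal to $0$ near one plumbing square and to $a\cdot\gamma_j$ near the other. Let $f_0=0$. Define $\beta$ to be $df_j$ on the annulus of $C_j$, and zero on that of $E$. Its periods on $S$ lie in $\Gamma$. As $S$ is a retract of $\Sigma$, it extends to a closed form $\beta$ on $\Sigma$ with periods in $\Gamma$.

\emph{The monodromy.} Let $\tau$ and $\tau_j$ be Thom forms of $E$ and $C_j$, supported in their annuli. Fix their signs so that each crossing contributes $+1$ to both $\int_{C_j}\tau$ and $\int_E\tau_j$. The forms $\tau$ and $\theta_j=e^{-sf_j}\tau_j$ are $d_\beta$-closed. For a $d_\beta$-closed one-form $\theta$, put $P_E(\theta)=\int_E\theta$ and $P_j(\theta)=\int_{C_j}e^{sf_j}\theta$. Then
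$$P_j(\tau)=\chi(q_j),\qquad P_E(\theta_j)=\chi(\bar q_j),\qquad P_E(\tau)=P_j(\theta_i)=0 .$$

Let $D_E$ be an area preserving Dehn twist about $E$, and let $D$ be the product of area preserving $k_j$-fold twists about the $C_j$. We have $D_E^*\beta=\beta$ and $D^*\beta=\beta+du$, where $u=f_j\circ D-f_j$ on the annulus of $C_j$ and $u=0$ elsewhere. Note that $\max|u|<\ell$.

Apply the Picard--Lefschetz formula on each annulus, to the closed forms $\theta$ and $e^{sf_j}\theta$ respectively. With suitable directions of twisting it gives, modulo $d_\beta$-exact forms,
$$D_E^*\theta\equiv\theta-P_E(\theta)\tau,\qquad e^{su}D^*\theta\equiv\theta+\sum k_jP_j(\theta)\theta_j .$$
Put $\phi=D_E\circ D$, $\phi^\sharp=e^{su}\phi^*$ and $\sigma=\sum k_j\chi(q_j)\theta_j$. Then $\phi^*\beta=\beta+du$ and
$$\phi^\sharp\tau\equiv\tau+\sigma,\qquad\phi^\sharp\sigma\equiv\sigma-\chi(w)(\tau+\sigma).$$
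From now on let $\theta=\sigma+(1-\nu)\tau$. By (\ref{trace}) we have $\phi^\sharp\theta\equiv\nu^{-1}\theta$. So $\nu\phi^\sharp\theta=\theta+d_\beta G$ for some $A$-valued function $G$.

\emph{The mapping torus.} Let $Y$ be $\Sigma\times[0,1]$ with $(x,1)\sim(\phi(x),0)$, and let $\omega_Y$ be induced by the area form. Choose $\kappa(t)$ equal to $0$ near $t=0$ and to $1$ near $t=1$, with $\max|\kappa'|\cdot\max|u|<\ell$. Put
$$H=\ell t+\kappa(t)u,\qquad\alpha_Y=\beta+dH,\qquad\theta_Y=e^{-sH}\big(\theta+d_\beta(\kappa G)\big).$$
Near $t=0$ these forms are $\beta+\ell\,dt$ and $e^{-s\ell t}\theta$. Near $t=1$ they are $\phi^*\beta+\ell\,dt$ and $e^{-s\ell(t-1)}\phi^*\theta$. So they are well defined on $Y$, and $d_{\alpha_Y}\theta_Y=0$. Since $\alpha_Y(\partial_t)=\ell+\kappa'u>0$, the form $\alpha_Y\wedge\omega_Y$ is nowhere zero.

A vertical loop through a point outside $S$ has $\alpha_Y$-period $\ell$, so all periods lie in $\Gamma$. Join this loop to a base point on $C_0\times\{0\}$ and call the result $c$. We have $\alpha_Y(C_0)=0$ and $\per_{\theta_Y}(C_0)=P_0(\theta)=1-\nu$. By (\ref{cocycle}), the commutator $c_Y=c\,C_0\,c^{-1}C_0^{-1}$ has $\per_{\theta_Y}(c_Y)=(\nu-1)(1-\nu)$.
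\end{proof}

\subsection{Non-admissible periods: a Poisson result}

\begin{theorem}\label{necessary}
If $\Gamma$ is not admissible and $n\geq3$, there is a compact unimodular corank one Poisson manifold $(M^{2n+1},\Pi)$ with period group $\Gamma$ such that $\Pi$ is not a $C^0$ limit of fibered Poisson structures.
\end{theorem}

\begin{proof}
\emph{The manifold.} In the free group on $\xi_1,\dots,\xi_r,\zeta$, let $e=\xi_1\zeta\xi_1^{-1}\zeta^{-1}$ and $\xi^\gamma=\xi_1^{\gamma_1}\cdots\xi_r^{\gamma_r}$. For $p\in\Lambda$ put
$$e[p]=\prod_\gamma\xi^\gamma e^{p_\gamma}(\xi^\gamma)^{-1},$$
with the factors in some fixed order. Gompf \cite{Go} proved that every finitely presented group is the fundamental group of a closed symplectic four-manifold. Multiplying by two-spheres, we obtain a closed connected symplectic manifold $(X^{2n-2},\omega_X)$ with
$$\pi_1(X)=\langle\xi_1,\dots,\xi_r,\zeta\mid e[p_1],\dots,e[p_l]\rangle .$$

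Let $t\in\Gamma$ act on $A$ by multiplication by $\exp(st)$. The assignment $\xi_i\mapsto(0,a_i)$, $\zeta\mapsto(1,0)$ sends $e[p]$ to $(\chi((x_1-1)p),0)\in A\rtimes\Gamma$. By Lemma \ref{arith}(1) it defines a homomorphism on $\pi_1(X)$. So there are a closed form $\alpha_X$, with $\alpha_X(\xi_i)=a_i$ and $\alpha_X(\zeta)=0$, and a $d_{\alpha_X}$-closed one-form $\theta_X$, such that the loop $c_X=e[g]$ has
$$\per_{\theta_X}(c_X)=\chi((x_1-1)g).$$

On $M=Y\times X$ put
$$\alpha=\alpha_Y+\alpha_X,\qquad\omega_0=\omega_Y+\omega_X,\qquad\eta=\theta_Y\wedge\theta_X .$$
The period group of $\alpha$ is $\Gamma$, and $\alpha\wedge\omega_0^n=n\,\alpha_Y\wedge\omega_Y\wedge\omega_X^{n-1}$ is nowhere zero. Also $d_\alpha\eta=0$, so $\alpha\wedge d\eta=0$. By Lemma \ref{arith}(4), the element $I=\per_{\theta_Y}(c_Y)\per_{\theta_X}(c_X)$ of $A$ is nonzero. Choose a real linear map $J:A\to\RR$ with $J(I)=1$. For small $\varepsilon>0$, the forms $\alpha$ and
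$$\omega=\omega_0+\varepsilon J(\eta)$$
satisfy (\ref{pair}). Let $\Pi$ be the Poisson structure they define.

\emph{A torus of nonzero area.} Let $\iota=c_Y\times c_X:\TT^2\to M$, using smooth representatives. Both loops lie in commutator subgroups, so $\iota$ lifts to every abelian covering of $M$. Let $\hat\iota$ be a lift to $\hM$, and normalize $f$ to vanish at its base point. With $R_0$ as in (\ref{retraction}), the projection $\iota'$ of $R_0\circ\hat\iota$ to $M$ is homotopic to $\iota$ and lies in a leaf. The form $\exp(sf)\eta$ is closed on $\hM$ and equals $\eta$ where $f=0$. Therefore
$$\int_{\iota'}\eta=\int_{R_0\circ\hat\iota}\exp(sf)\eta=\int_{\hat\iota}\exp(sf)\eta=I .$$
Since $\omega_0$ is closed and $\iota^*\omega_0=0$, the symplectic area of $\iota'$ is $\varepsilon$.

\emph{Pushing it into a fiber.} Suppose fibered structures $\Pi_k$, with fibrations $\pi_k:M\to\RR/\ZZ$, converge uniformly to $\Pi$. For large $k$ the field $v$ is transverse to the fibers, and we orient the base so that $d\pi_k(v)>0$. Then $d\pi_k/d\pi_k(v)\to\alpha$ uniformly. The leafwise symplectic forms, extended so as to have kernel $v$, also converge uniformly.

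Let $\Psi(x,t)=\Phi_t(\iota'(x))$, so that $\Psi^*\alpha=dt$ on $\TT^2\times\RR$. The map $\pi_k\circ\Psi$ lifts to a real function with positive $t$-derivative. The slopes of its level sets tend to zero uniformly on $\TT^2\times[-1,1]$. Hence, for large $k$, the level set through a fixed point $(x_0,0)$ is the graph of a function on $\TT^2$, and these functions tend to zero in $C^1$. We obtain maps $\iota_k$ from $\TT^2$ into a fiber of $\pi_k$, homotopic to $\iota$, with $\iota_k\to\iota'$ in $C^1$. Their symplectic areas for $\Pi_k$ tend to $\varepsilon$.

\emph{These areas vanish.} Let $\beta_k\in H^1(M,\ZZ)$ be the class of $\pi_k$. A loop $c$ with $\alpha(c)>0$ can be moved along the flow $\Phi$ to a loop on whose velocity $\alpha$ is everywhere positive. Hence $\beta_k(c)>0$ for large $k$. Finitely many inequalities $b\cdot\gamma>0$, with $\gamma\in\ZZ^r$ and $a\cdot\gamma>0$, force $b\in\cC$. Taking $c=\xi^\gamma$, we see that $(\beta_k(\xi_1),\dots,\beta_k(\xi_r))\in\cC$ for large $k$.

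Let $X_k\to X$ be the connected infinite cyclic covering defined by $\beta_k$, and let $y$ be the positive generator of its deck group. Then $\xi_i$ acts as $y^{b_i}$ for some $b\in\cC\cap\ZZ^r$. In the $\CC[y^{\pm1}]$-module $H_1(X_k,\CC)$, the lift of $e[p]$ represents $p(y^b)$ times the class of the lift of $e$. The relations of $\pi_1(X)$ show that every $p_j(y^b)$ kills this class. By Lemma \ref{arith}(2), so does $g(y^b)$. Thus the lift of $c_X$ is zero in $H_1(X_k,\CC)$.

Let $M_k$ be the infinite cyclic covering of $M$ defined by $\beta_k$. Every lift of $\iota$ to $M_k$ factors through $\SSS^1\times X_k$, where it is the product of the circle with the lift of $c_X$. So it is zero in $H_2(M_k,\CC)$. But $M_k$ is the product of a fiber of $\pi_k$ with $\RR$. Hence $\iota_k$ is null-homologous over $\CC$ in its fiber, and its symplectic area is zero. This contradicts $\varepsilon>0$.
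\end{proof}

Theorems \ref{sufficient} and \ref{necessary} together give our main result.

\begin{theorem}\label{main}
Let $\Gamma\subset\RR$ be a nonzero finitely generated group, and fix $n\geq3$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is admissible.
\item Every unimodular corank one Poisson structure with period group $\Gamma$, on a compact manifold of any dimension, is a $C^\infty$ limit of fibered Poisson structures.
\item Every such structure in dimension $2n+1$ is a $C^0$ limit of fibered Poisson structures.
\end{enumerate}
\end{theorem}

The structures of Theorem \ref{necessary} are arbitrarily small perturbations of cosymplectic ones, so their underlying manifolds do fiber with symplectic fibers. For non-admissible periods even this can fail.

\begin{example}\label{solv}
Let $\mathcal O$ be the ring of integers of a totally real cubic field, with real embeddings $\sigma_1,\sigma_2,\sigma_3$, and let $U\cong\ZZ^2$ be its group of totally positive units. Let $W=\{t\in\RR^3:t_1+t_2+t_3=0\}$. An element $(m,u)$ of $\mathcal O\rtimes U$ acts on $\RR^3\times W$ by
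$$y_i\mapsto\sigma_i(u)y_i+\sigma_i(m),\qquad t_i\mapsto t_i+\log\sigma_i(u).$$
The quotient $M$ is a classical solvmanifold, a $\TT^3$-bundle over $\TT^2$. The forms $\eta_i=e^{-t_i}dy_i$ and $dt_i$ descend to $M$. Put
$$\alpha=dt_1,\qquad\omega=\eta_2\wedge\eta_3+\eta_1\wedge dt_2 .$$
Then $d\omega=\alpha\wedge(\eta_2\wedge\eta_3-\eta_1\wedge dt_2)$, and $\alpha\wedge\omega^2$ is nowhere zero, so (\ref{pair}) holds. The period group $\log\sigma_1(U)$ has rank two and violates (B) at $s=1$.

Every homomorphism $\pi_1(M)\to\ZZ$ kills $\mathcal O$, because $(u-1)\mathcal O$ has finite index in $\mathcal O$ for $u\neq1$. So a component $F$ of a fiber of any fibration $M\to\SSS^1$ is aspherical, with fundamental group $\mathcal O\rtimes\langle u\rangle$ for some $u\neq1$. The eigenvalues of $u$ on $H^1(\TT^3)$ and $H^2(\TT^3)$ are among the $\sigma_i(u)^{\pm1}$, and none of these is $1$. The Wang sequence gives $H^2(F,\RR)=0$, so the closed four-manifold $F$ is not symplectic. Thus $M$ carries no fibered Poisson structure and, by \cite{Li}, no cosymplectic structure.
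\end{example}

\begin{remark}
In dimension three every two-form is leafwise closed, so Tischler's argument gives the approximation for every $\Gamma$. In dimension five, Theorem \ref{sufficient} applies and Example \ref{solv} shows that some condition on $\Gamma$ is needed. We do not know whether every non-admissible group has a counterexample of dimension five.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASZ} F. Amoroso, M. Sombra and U. Zannier, \emph{Unlikely intersections and multiple roots of sparse polynomials}, arXiv:1412.8059.

\bibitem{Ba} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BW} F. Bischoff and A. Witte, \emph{Polynomial degeneration and the Poisson geometry of truncated polynomials}, arXiv:2602.14341.

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{Anomalous subvarieties: structure theorems and applications}, Int. Math. Res. Not. (2007), Art. ID rnm057.

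\bibitem{GTZ} S. Geudens, A. G. Tortorella and M. Zambon, \emph{Deformations of symplectic foliations}, arXiv:2110.05298.

\bibitem{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{GMP} V. Guillemin, E. Miranda and A. R. Pires, \emph{Codimension one symplectic foliations and regular Poisson structures}, Bull. Braz. Math. Soc. 42 (2011), 607--623; arXiv:1009.1175.

\bibitem{La} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.

\bibitem{Li} H. Li, \emph{Topology of co-symplectic/co-K\"ahler manifolds}, Asian J. Math. 12 (2008), 527--543.

\bibitem{MN} E. Miranda and P. Nicol\'as, \emph{Equivariant cosymplectic geometry}, arXiv:2607.05211.

\bibitem{Sch} L. Schwartz, \emph{Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques}, Ann. of Math. 48 (1947), 857--929.

\bibitem{Th} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

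\bibitem{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

\bibitem{We} A. Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. 26 (1952), 119--145.

\end{thebibliography}

\end{document}
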